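\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\begin{document}
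\title[Mock theta vectors of every prime order]{Mock theta vectors of every prime order: minimal growth and the limits of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $p\ge5$, Costin, Dunne and Saraeb consider a system of functional equations built from Mordell--Appell integrals. For $p=5,7,11$ they prove that it has a unique holomorphic solution under either of two conditions: a normalization of the orders of vanishing, or minimal growth.

The first statement extends to every prime. We give a canonical normalization for which there is exactly one solution, and show that this solution has minimal growth. Its growth exponent is at most $(2p+3)/24p$, with equality exactly when $p\equiv11\pmod{12}$.

The second statement fails, for the first time at $p=71$. Among the primes $p\equiv11,17,19,23\pmod{24}$ it holds for exactly sixteen, the largest being $379$, and the dimension of the family of minimal solutions tends to infinity. For the other primes we give criteria in terms of the fundamental unit of $\Q(\sqrt p)$ and of number fields with Galois group $S_4$ or $A_5$.
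\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Zwegers \cite{Zwe}, Ramanujan's mock theta functions have been understood as holomorphic parts of real-analytic modular forms. Some of those of orders $5$ and $7$ form vectors on which all of $SL(2,\Z)$ acts, and Zagier \cite{Zag} wrote down a similar vector of order $11$. The transformation laws of these three vectors are the first members of a family, \eqref{eq:system} below, with one member for each prime $p\ge5$. The family arises in Chern--Simons theory on the orientation-reversed Brieskorn spheres $\Sigma(2,3,p)$ \cite{ACDGO}.

The transformation laws have many solutions, so one needs a rule for selecting one. Costin, Dunne and Saraeb \cite[\S3.1]{CDS} (see also \cite{CDS0}) prove that two rules work for $p=5,7,11$. One may prescribe lower bounds for the orders of vanishing at the origin, or one may ask for the slowest possible growth at the unit circle. The second rule amounts to minimizing the effective central charge \cite{ceff,Jag}. We call $p$ \emph{rigid} if it selects a single solution.

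In this paper we examine both rules for all primes. The first always works, with a canonical choice of orders, and the solution it selects has minimal growth. We also find the sharp upper bound for that growth. The minimal effective central charge is at most $2+3/p$, and equals $2+3/p$ precisely for $p\equiv11\pmod{12}$.

Our main result concerns the second rule. In the residue classes $11,17,19,23$ modulo $24$, which contain half of all primes, the rigid primes are exactly
\begin{equation}\label{eq:list}
11,\ 17,\ 19,\ 23,\ 41,\ 43,\ 47,\ 59,\ 67,\ 83,\ 89,\ 139,\ 163,\ 211,\ 331,\ 379 .
\end{equation}
In the other four classes, rigidity fails if $p\equiv5\pmod{24}$ and the fundamental unit of $\Q(\sqrt p)$ lies in $\Z[\sqrt p]$. For the remaining primes it can fail only if there are $S_4$- or $A_5$-extensions of $\Q$ with prescribed ramification.

The Wronskian method of \cite{CDS} relies on the smallness of certain spaces of scalar modular forms. We instead multiply and divide by the Dedekind eta function to reach weight one, where modular forms are described by Galois representations.

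\subsection{Earlier work}
Solutions of \eqref{eq:system} are mock modular forms with a given unary theta shadow; see \cite{Zwe} and Jagadale \cite{Jag}. Dabholkar, Murthy and Zagier \cite{DMZ} study such forms with small poles and tabulate them for small index. Cheng and Duncan \cite{CD} classify those with the smallest conceivable pole, which in our family occurs for $p=5,7,13$. Numerical solutions for orders up to $35$ are given in \cite{ACDGO}.

Li and Schwagenscheidt \cite{LS} construct forms with any unary theta shadow. Their formulas with denominator $\eta^3$ bound the minimal effective central charge by $3$. Jagadale \cite{Jag} obtains the bound $1$ under a Pell equation condition, and lists minimization of the central charge among the possible selection rules.

We use the duality theory of Borcherds \cite{Bor99} and Bruinier--Funke \cite{BF}. From \cite{LS} we take the idea of reading a theta series times a conjugate eta power as an indefinite theta function, which we then unfold as Hecke did \cite{Hecke}. The asymmetry caused by forms with complex multiplication in \S\ref{S:one} is an instance of a phenomenon found by Hecke and explained by Labesse and Langlands \cite{LL}.

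\subsection{Organization of the paper}
Section~\ref{S:notation} sets up the equations and states the facts about weight one that we need. The main theorems are stated in Section~\ref{S:main} and proved in Section~\ref{S:proofs}. Section~\ref{S:one}, which does not depend on Section~\ref{S:proofs}, establishes the results on weight one. The appendix holds two tables that can be checked by hand.

\section{Notation and Framework}\label{S:notation}

Throughout, $p\ge5$ is prime. We put $e(z)=e^{2\pi iz}$ and $\chi_d=\leg d\cdot$. For $\tau$ in the upper half-plane let
\[
y=\Im\tau,\qquad t=-\pi i\tau,\qquad Q^r=e(r\tau),\qquad Q_1^r=e(-r/\tau).
\]
The eta function is $\eta=\frac12\sum_{k\in\Z}\chi_{12}(k)Q^{k^2/24}$. A bar over an integer denotes its inverse modulo $p$. We write $h(d)$ for the class number of discriminant $d$, and $\langle\cdot,\cdot\rangle$ for the Petersson product.

\subsection{The transformation laws}
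For $1\le j\le(p-1)/2$ let $x_j=6j-p$ and $\Delta_j=x_j^2/24p$. The Mordell--Appell integrals of \cite{CDS} are
\[
\mathcal L_j(t)=(-1)^j\sqrt{\frac{48p}{\pi t}}\int_0^\infty e^{-12pu^2/t}
\sum_{n\ge1}\chi_{12}(pn)\bigl(\mathbf 1_{n\equiv x_j\,(p)}-\mathbf 1_{n\equiv-x_j\,(p)}\bigr)e^{-2nu}\,du .
\]
A \emph{solution} is a vector $X=(X_j)$ of functions holomorphic in the unit disk such that, for $\Re t>0$,
\begin{equation}\label{eq:system}
\mathcal L_j(t)=Q^{-\Delta_j}X_j(Q)+\sqrt{\frac\pi t}\sum_k
\frac{2\chi_{12}(p)(-1)^{j+k}}{\sqrt p}\sin\Bigl(\frac{6\pi jk}p\Bigr)Q_1^{-\Delta_k}X_k(Q_1).
\end{equation}
A \emph{meromorphic solution} may have a pole at $0$. The \emph{homogeneous} system has $0$ in place of $\mathcal L_j$.

Fix $0<\theta_0<\pi/2$. The \emph{growth exponent} of a solution is the least $\kappa\ge0$ with
\[
X_j(e^{-2t})=O\bigl(|t|^{-1/2}|Q_1|^{-\kappa}\bigr)\quad\text{for all }j,\qquad t\to0,\quad|\arg t|\le\theta_0 .
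\]
The effective central charge is $24\kappa$. The $\mathcal L_j$ are bounded in this limit and the matrix in \eqref{eq:system} is an involution. Hence $\kappa$ is the largest of $0$ and the numbers $\Delta_j-\ord_0X_j$.

\begin{defn}
Let $\kappa_p$ be the least growth exponent of a solution, and $\delta_p$ the dimension of the affine space of solutions with that exponent. The prime $p$ is \emph{rigid} if $\delta_p=0$.
\end{defn}

\subsection{Theta series}
We regard vectors as odd functions on $\F_p$, and put
\[
(Mv)_x=\frac{\chi_{12}(p)}{\sqrt p}\sum_{z\in\F_p}\sin\Bigl(\frac{2\pi\overline{12}xz}{p}\Bigr)v_z,
\]
\[
\Theta_x=\sum_{n\equiv x\,(p)}n\chi_{12}(n)Q^{n^2/24p},\qquad
\theta_x=\sum_{n\equiv x\,(p)}\chi_{-4}(n)Q^{n^2/8p}.
\]
Poisson summation gives $\Theta(-1/\tau)=(-i\tau)^{3/2}M\Theta(\tau)$. If $p\equiv11\pmod{12}$, fix $s$ with $3s^2\equiv1\pmod p$ and put $\theta^*_x=\theta_{sx}$. Then likewise $\theta^*(-1/\tau)=(-i\tau)^{1/2}M\theta^*(\tau)$. Both laws are in \cite[\S4.3]{CDS}.

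Define the odd vector $Y$ by $Y_{x_j}=(-1)^jQ^{-\Delta_j}X_j(Q)$. The period integral for $\mathcal L_j$ in \cite[\S2.2]{CDS} turns \eqref{eq:system} into
\begin{equation}\label{eq:Y}
Y(\tau)+(-i\tau)^{-1/2}MY(-1/\tau)=c_0\int_0^{i\infty}\frac{\Theta(z)\,dz}{\sqrt{-i(z+\tau)}},
\end{equation}
with a constant $c_0\ne0$.

\subsection{Gaps and the canonical order vector}
Call an integer $D$ \emph{admissible} if $D\equiv1\pmod{24}$ and $\leg Dp=1$. Equivalently, $D\equiv x_j^2\pmod{24p}$ for some $j$, which is then unique. Let $c_Y(D)$ be the coefficient of $Q^{-D/24p}$ in $Y_{x_j}$. The \emph{principal part} of $Y$ is $(c_Y(D))_{D>0}$, and its \emph{pole order} is the largest $D$ with $c_Y(D)\ne0$.

Let $V$ be the space of cusp forms of weight $3/2$ which transform like $\Theta$ under $S$ and $T$. For $g\in V$ let $b_g(D)$ be the coefficient of $Q^{D/24p}$ in $g_{x_j}$. The \emph{order} of $g\neq0$ is the least $D$ with $b_g(D)\ne0$.

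\begin{defn}
A positive admissible integer is a \emph{gap} if it is the order of an element of $V$, and a \emph{nongap} otherwise. The \emph{canonical order vector} $\nu^{(p)}$ has entries
\[
\nu^{(p)}_j=\begin{cases}\lfloor\Delta_j\rfloor&\text{if the least positive residue of $x_j^2$ modulo $24p$ is a gap},\\
\lceil\Delta_j\rceil&\text{otherwise}.\end{cases}
\]
\end{defn}

\subsection{Forms of weight one}\label{S:frame1}
Put $w=\gcd(24,p-1)$, $N=24/w$ and $L=Np$. We use two spaces of cusp forms of weight one, each including $0$:
\[
A=\{g/\eta:\ g\in V\text{ of order}>p\},\qquad
B=\{\eta Y:\ Y\text{ homogeneous of pole order}<p\}.
\]
A form $f\in A$ is a series in the powers $Q^{m/L}$ with $m>0$ and $p+wm$ admissible. We write $a_f(m)$ for the coefficients. Let $K^+=\Q(\sqrt p)$. Let $A^+$ consist of the $f\in A$ such that $a_f(m)=0$ whenever some prime $q\nmid6p$ that is inert in $K^+$ divides $m$ exactly once.

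For a prime $v\mid L$ define a local field $E_v$ as follows. If $v$ is odd, it is the biquadratic extension of $\Q_v$. If $v=2$, it is $\Q_2(\zeta_3,\sqrt[3]2)$ when $2\,\|\,N$ and $\Q_2(\zeta_{12})$ when $4\mid N$.

\begin{defn}
A Galois number field is \emph{$p$-adapted} if it is totally imaginary, is unramified at the primes not dividing $L$, and has completion $E_v$ at each $v\mid L$. Let $r_p$ be the number of $p$-adapted fields with group $S_4$, plus twice the number with group $A_5$.

We call $p$ \emph{special} if $p\equiv5\pmod{24}$ and the fundamental unit of $K^+$ lies in $\Z[\sqrt p]$.
\end{defn}

\begin{prop}\label{P:other}
Let $p\equiv1,5,7,13\pmod{24}$. Then $\dim A=\dim B$. If $B\ne0$, some form in $B$ has a nonzero term in $Q^{1/L}$. If $p$ is not special, then $\dim B=r_p$ and $A^+=0$.
\end{prop}

For $p\equiv17\pmod{24}$ put $K^-=\Q(\sqrt{-3p})$, and for $p\equiv19\pmod{24}$ put $K^-=\Q(\sqrt{-p})$. In these two cases $(w,N)$ is $(8,3)$ and $(6,4)$ respectively, and $p+wm$ is admissible exactly when $m\equiv1\pmod N$ and $\leg mp=1$. Let $C^\pm$ be the largest quotient of odd order of the class group of $K^\pm$. By genus theory this is the whole class group, except that $h(-3p)=2|C^-|$ in the first case.

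\begin{prop}\label{P:dihedral}
Let $p\equiv17,19\pmod{24}$. Then
\[
\dim B=r_p+\tfrac12(|C^+|-1),\qquad \dim A=\dim B+\tfrac12(|C^-|+1).
\]
There are ray class characters $\lambda^\pm$ of $K^\pm$, unramified at primes not dividing $L$, and nonzero constants $\gamma(m)$ with the following properties.
\begin{enumerate}
\item For each character $\psi$ of $C^\pm$ there is a form $f^\pm_\psi\in A$ with coefficients
\[
\gamma(m)\sum_{\Nm\fa=m}\lambda^\pm(\fa)\psi(\fa)\qquad(p+wm\text{ admissible}).
\]
\item We have $f^\pm_\psi=f^\pm_{\bar\psi}$ and $f_1^+=f_1^-=:f_1$. Apart from these coincidences the forms are pairwise orthogonal. The $f^+_\psi$ span $A^+$.
\item If $q$ is prime and $p+wq$ is admissible, then $q=\fq\fq'$ splits in $K^\pm$ and $\lambda^\pm(\fq)=\lambda^\pm(\fq')$.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:vanish}
We have $r_p=0$ for all $p<100$ with $p\not\equiv11\pmod{12}$, and for $p=139,163,211,331,379$.
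\end{prop}

These three propositions are proved in \S\ref{S:one}.

\section{Statement of Main Results}\label{S:main}

\subsection{Uniqueness and minimal growth for every prime order}

\begin{thm}\label{T:unique}
For every prime $p\ge5$, the system \eqref{eq:system} has exactly one solution with $\ord_0X_j\ge\nu^{(p)}_j$ for all $j$. Its growth exponent is $\kappa_p$.
\end{thm}

\begin{thm}\label{T:growth}
If $p\equiv11\pmod{12}$, then $\kappa_p=\dfrac{2p+3}{24p}$. For every other prime, $\kappa_p<\dfrac1{12}$.
\end{thm}

These theorems are proved in \S\ref{S:pf1} and \S\ref{S:pf2}.

\subsection{The rigid primes congruent to $11,17,19,23$ modulo $24$}

\begin{thm}\label{T:list}
A prime $p\equiv11,17,19,23\pmod{24}$ is rigid if and only if it is one of the sixteen primes \eqref{eq:list}. In these classes $\delta_p\to\infty$ as $p\to\infty$. Moreover,
\begin{equation}\label{eq:delta}
48\,\delta_p=\begin{cases}p+13-6h(-8p)-12h(-p),&p\equiv11\pmod{24},\\
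p+1-6h(-8p),&p\equiv23\pmod{24}.\end{cases}
\end{equation}
\end{thm}

The proof occupies \S\S\ref{S:pf3}--\ref{S:pf4}.

\subsection{The remaining primes}

\begin{thm}\label{T:other}
Let $p\equiv1,5,7,13\pmod{24}$.
\begin{enumerate}
\item If $p$ is special, it is not rigid.
\item If $p$ is not special, the solutions with growth exponent less than $1/24$ form a nonempty affine space of dimension $r_p$, and $\delta_p\le\max(r_p-1,0)$. In particular $p$ is rigid if $r_p\le1$. If $r_p=0$, then $\nu^{(p)}_j=\lceil\Delta_j-\frac1{24}\rceil$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{C:71}
The only nonrigid prime below $100$ is $71$, and $\delta_{71}=1$. The prime $101$ is not rigid.
\end{corollary}

Both statements are proved in \S\ref{S:pf5}.

\begin{remark}
The proofs show that the only gap is $1$ for $p=5,7$, and that the gaps for $p=11$ are $1$ and $25$. So $\nu^{(p)}$ is $(0,1)$, $(0,1,1)$, $(0,0,1,1,2)$ and $\kappa_p$ is $\frac1{120},\frac1{168},\frac{25}{264}$ respectively. This recovers the uniqueness theorem of \cite{CDS} for these orders.
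\end{remark}

\begin{note}
We do not decide rigidity for the nonspecial primes in Theorem~\ref{T:other} with $r_p\ge2$. Nor do we prove that there are infinitely many rigid primes. That would follow if $r_p\le1$ for infinitely many of these nonspecial primes.
\end{note}

\section{Proofs}\label{S:proofs}

\subsection{Principal parts and the proof of Theorem \ref{T:unique}}\label{S:pf1}

\begin{lemma}\label{L:dual}
There is a constant $c_1\ne0$ such that a finitely supported family $(c(D))$, indexed by the positive admissible integers, is the principal part of a meromorphic solution if and only if
\[
\sum_Dc(D)b_g(D)=c_1\langle g,\Theta\rangle\qquad\text{for all }g\in V.
\]
For the homogeneous system the same holds with right side $0$.
\end{lemma}

\begin{proof}
Let $R(\tau)$ be the right side of \eqref{eq:Y} with lower limit $-\bar\tau$ in place of $0$. The substitution $z\mapsto-1/z$ shows that $(-i\tau)^{-1/2}MR(-1/\tau)$ is the same integral taken from $0$ to $-\bar\tau$. Thus $R$ satisfies \eqref{eq:Y}, and it transforms like $Y$ under $T$. So $Y$ is a meromorphic solution exactly when $Y-R$ is a harmonic Maass form of weight $1/2$ for the representation dual to that of $V$. The shadow of $Y-R$ is a fixed nonzero multiple of $\Theta$.

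The map $g\mapsto(\chi_{12}(r)g_r)_{r\bmod12p}$ identifies the representation of $V$ with a direct summand of the Weil representation of the quadratic form $6px^2$. Three standard results therefore apply. Every cusp form is a shadow \cite[Theorem 3.7]{BF}. The Petersson product of $g$ with a shadow equals the pairing of $g$ with the principal part \cite[Proposition 3.5]{BF}. A principal part belongs to a weakly holomorphic form exactly when it pairs to zero with all cusp forms \cite[Theorem 3.1]{Bor99}. Together these give the lemma.
\end{proof}

\begin{lemma}\label{L:half}
A homogeneous solution with zero principal part vanishes. The space $V$ has no element of order greater than $2p$ unless $p\equiv11\pmod{12}$. In that case such elements are the multiples of $\eta^2\theta^*$, which has order $2p+3$.
\end{lemma}

\begin{proof}
Let $u$ be such a homogeneous solution, or let $u=g/\eta^2$ with $g\in V$ of order greater than $2p$. The components of $u(24p\tau)$ are holomorphic forms of weight $1/2$ whose level divides a power of $6p$. By the Serre--Stark theorem \cite{SS} they are combinations of unary theta series, and each exponent $n$ that occurs is a square times a divisor of $6p$.

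In the first case $n\equiv-1\pmod{24}$ and $p\nmid n$, which is impossible. In the second, $n\equiv1-2p\pmod{24}$ and $p\nmid n$. Since $n\equiv3\pmod4$, it is three times an odd square. Hence $n\equiv3\pmod{24}$ and $p\equiv11\pmod{12}$.

For such $p$ we have $\eta^2\theta^*\in V$, so $u$ transforms like $\theta^*$. Then $(\chi_{-4}(r)u_{\bar sr})_{r\bmod4p}$ is a form of weight $1/2$ for the Weil representation of $2px^2$. That space is spanned by the standard theta vector and its image under the Atkin--Lehner involution at $2$ \cite[\S2]{BS}. Its anti-invariant part is a line, so $u\in\C\theta^*$.
\end{proof}

\begin{lemma}\label{L:gaps}
Let $D_0>0$.
\begin{enumerate}
\item The homogeneous meromorphic solutions of pole order at most $D_0$ form a space whose dimension is the number of nongaps $D\le D_0$.
\item A meromorphic solution of pole order at most $D_0$ exists if and only if every $g\in V$ of order greater than $D_0$ is orthogonal to $\Theta$.
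\item Exactly one meromorphic solution has its principal part supported on the gaps. Its pole order $D_p$ is the least possible.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an echelon basis of $V$. It shows that the functionals $g\mapsto b_g(D)$, for gaps $D\le D_0$, form a basis of the annihilator of the forms of order greater than $D_0$. This annihilator contains the functionals for all $D\le D_0$, and is the whole dual space for large $D_0$. By Lemma~\ref{L:half} a solution is determined by its principal part. All three claims now follow from Lemma~\ref{L:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
If $D<24p$ and $D\equiv x_j^2\pmod{24p}$, then $D\le x_j^2$. So a meromorphic solution of pole order less than $24p$ has $X$ holomorphic at $0$. All gaps are at most $2p+3$. Hence the conditions $\ord_0X_j\ge\nu_j^{(p)}$ say exactly that the principal part is supported on the gaps. Now apply Lemma~\ref{L:gaps}(3).
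\end{proof}

We record that $D_p$ is a gap, that $\kappa_p=D_p/24p$, and that
\begin{equation}\label{eq:count}
\begin{gathered}
\delta_p=\#\{\text{nongaps}<D_p\},\\
\dim B=\#\{\text{nongaps}<p\},\qquad\dim A=\#\{\text{gaps}>p\}.
\end{gathered}
\end{equation}

\subsection{Indefinite theta series and the proof of Theorem \ref{T:growth}}\label{S:pf2}

The next lemma is essentially due to Hecke \cite{Hecke}.

\begin{lemma}\label{L:Hecke}
Let $d>1$ be squarefree and let $\omega$ be a periodic function on $\Z[\sqrt d]$. Let $\epsilon>1$ be a totally positive unit of this ring which preserves $\omega$. Put
\[
\vartheta=y^{1/2}\sum_{n,k}\omega(n+k\sqrt d)\,n\,e\Bigl(\frac{n^2\tau-dk^2\bar\tau}{24p}\Bigr),\qquad
F_\omega=\sum_{\substack{\alpha\bmod\epsilon^\Z\\ \Nm\alpha>0}}\sgn(\alpha)\omega(\alpha)Q^{\Nm\alpha/24p}.
\]
The orthogonal projection of $\vartheta$ onto the holomorphic cusp forms of weight one is $\sqrt{6p}\,F_\omega/\log\epsilon$. In particular $F_\omega$ inherits the transformation laws of $\vartheta$ under $SL(2,\Z)$.
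\end{lemma}

\begin{proof}
For $u\in\R$ put $\alpha_\pm=(\alpha e^u\pm\alpha'e^{-u})/2$, where $\alpha'$ is the conjugate of $\alpha$. Put $G_\alpha=e((\alpha_+^2\tau-\alpha_-^2\bar\tau)/24p)$. The Siegel theta functions
\[
\vartheta_u=y^{1/2}\sum\omega(\alpha)\alpha_+G_\alpha,\qquad
\widetilde\vartheta_u=y^{3/2}\sum\omega(\alpha)\alpha_-G_\alpha
\]
have weights $1$ and $-1$ on a congruence subgroup independent of $u$ \cite[Theorem 4.1]{Bor98}, and they decay at the cusps. Differentiation gives
\[
\partial_u\vartheta_u=2(2i\partial_\tau-y^{-1})\widetilde\vartheta_u .
\]
The image of the raising operator is orthogonal to holomorphic cusp forms. So $\vartheta=\vartheta_0$ has the same projection as the average of $\vartheta_u$ over $[0,\log\epsilon]$.

Unfolding this average leaves the integrals $\int_\R\alpha_+G_\alpha\,du$. They vanish by symmetry if $\Nm\alpha<0$. If $\Nm\alpha>0$, the substitution $d\alpha_-=\alpha_+du$ gives $\sgn(\alpha)\sqrt{6p/y}\,Q^{\Nm\alpha/24p}$. Thus the average is $\sqrt{6p}\,F_\omega/\log\epsilon$, which is holomorphic.
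\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
By Lemmas~\ref{L:half} and~\ref{L:gaps} it suffices to prove $\langle\eta^2\theta^*,\Theta\rangle\ne0$ for $p\equiv11\pmod{12}$. This product equals $\langle\eta^2,\vartheta\rangle$, where $\vartheta=y^{1/2}\sum_x\Theta_x\overline{\theta^*_x}$. Lemma~\ref{L:Hecke} applies with $d=3$ and
\[
\omega(n+k\sqrt3)=\chi_{12}(n)\chi_{-4}(k)\,\mathbf 1_{k\equiv sn\,(p)}.
\]
The congruence defines a prime ideal $\mathfrak p$ of norm $p$. Since $\vartheta$ transforms like $\eta^2$, the form $F_\omega$ is a multiple of $\eta^2$. We must show that its coefficient of $Q^{1/12}$ is nonzero.

That coefficient comes from the generators of $(1+\sqrt3)\mathfrak p$. The ring $\Z[\sqrt3]$ is principal, and a generator $n+k\sqrt3$ has norm $+2p$ because $2p\equiv1\pmod3$. Then $n,k$ are odd and $3\nmid n$, so $\omega\ne0$ there. The unit $2+\sqrt3$ sends $(n,k)$ to $(2n+3k,n+2k)$. This changes the signs of both $\chi_{-3}(n)$ and $\chi_{-4}(nk)$, and so preserves the value of $\omega$. Also $\sgn\cdot\,\omega$ is even. Hence all the generators contribute the same nonzero amount.
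\end{proof}

\subsection{Proof of Theorem \ref{T:list} for $p\equiv11\pmod{12}$}\label{S:pf3}

No admissible integer lies in $[2p,2p+3)$. So $\delta_p$ is the dimension of the space of homogeneous solutions of pole order less than $2p$. Multiplication by $\eta^2$ identifies this space with $M_{3/2}(\rho)$, where
\[
\rho(S)=-e(-3/8)M,\qquad\rho(T)=e(-p/8)\diag\bigl(e(-\overline{24}x^2/p)\bigr).
\]
The eigenvalues of $\rho(T)$ are $e(-n^2/8p)$ for odd $n$ with $0<n<p$. By Lemma~\ref{L:half}, $S_{1/2}(\bar\rho)=\C\theta^*$. Let $((x))$ be $x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $0$ otherwise. The Riemann--Roch formula for $\dim M_{3/2}(\rho)-\dim S_{1/2}(\bar\rho)$, in the form given in \cite{ES}, reads
\[
\delta_p-1=\frac{p-1}{48}+\frac14\Re\bigl(e(\tfrac38)\tr\rho(S)\bigr)+\frac2{3\sqrt3}\Re\bigl(e(\tfrac13)\tr\rho(ST)\bigr)+\Sigma,
\]
where $\Sigma$ is the sum of $((n^2/8p))$ over odd $n$ with $0<n<p$. Gauss sums give $\tr M=1$ and $\tr M\rho(T)=\leg2pe(-p/8)=e(1/8)$. The two trace terms are therefore $-\frac14$ and $-\frac13$, and $\delta_p=(p+19)/48+\Sigma$.

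We use the classical identity
\[
\sum_{n\bmod k}((n^2/k))=-\sum_{d\mid k}h'(-d),
\]
where $-d$ runs over discriminants and $h'=h$, except that $h'(-3)=\frac13$ and $h'(-4)=\frac12$; see \cite[\S10]{EZ}. Take $k=8p$, and remove the even $n$ using $k=2p$. This gives
\[
8\Sigma+4((p/8))=-\tfrac32-h(-8p)-h(-4p)+h(-p).
\]
Since $h(-4p)=(2-\leg2p)h(-p)$, formula \eqref{eq:delta} follows.

To bound the class numbers, let $-d<-100$ be a fundamental discriminant with $\chi_{-d}(2)\ne1$, and put $z=\sqrt{\pi/d}$. By \cite[\S5.3.3]{Cohen},
\[
h(-d)=\sum_{n\ge1}\chi_{-d}(n)\Bigl(\operatorname{erfc}(nz)+\frac{\sqrt d}{\pi n}e^{-n^2z^2}\Bigr).
\]
Both functions in the bracket are positive, decreasing and convex in $n$. For odd $n_0$, the terms with $n=2^in_0$ alternate in sign or vanish for $i>0$. So $h(-d)$ is at most the sum of the bracket over odd $n$. By convexity,
\[
h(-d)\le\frac{\sqrt d}\pi\Bigl(\frac12+e^{-z^2}+\frac12\int_2^\infty e^{-z^2u^2}\frac{du}u\Bigr)\le\frac{\sqrt d}{4\pi}(\log d+2.9).
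\]
The last step uses $\int_x^\infty e^{-u}du/u\le x-\log x-0.577$. For $p>100$ we obtain
\[
48\delta_p\ge\begin{cases}p+13-\sqrt p\,(2.31\log p+9.5),&p\equiv11\pmod{24},\\
p+1-\sqrt p\,(1.351\log p+6.73),&p\equiv23\pmod{24}.\end{cases}
\]
These bounds tend to infinity, and they are positive for $p\ge563$ and $p\ge191$ respectively. Table~\ref{tab:h} covers the smaller primes. It shows that $\delta_p=0$ exactly for $p=11,23,47,59,83$. \qed

\subsection{The obstruction in weight one}\label{S:F}

Apply Lemma~\ref{L:Hecke} with $d=p$ to the components of $y^{1/2}\bar\eta\,\Theta$. We obtain a form $F\in A$ such that, for $f\in A$, the product $\langle\eta f,\Theta\rangle$ is a fixed nonzero multiple of $\langle f,F\rangle$. Explicitly,
\begin{equation}\label{eq:F}
F_x=\sum_\alpha\Phi_x(\alpha)Q^{\Nm\alpha/24p},\qquad
\Phi_x(n+k\sqrt p)=\chi_{12}(nk)\bigl(\mathbf 1_{n\equiv x\,(p)}-\mathbf 1_{n\equiv-x\,(p)}\bigr).
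\end{equation}
Here $\alpha$ runs over the totally positive elements of $\Z[\sqrt p]$, modulo the powers of a unit preserving $\Phi$. The exponents come from norms, so $F\in A^+$. By Lemma~\ref{L:gaps}(2), $D_p>p$ if and only if $F\ne0$.

\begin{lemma}\label{L:F}
If $p$ is special, then $F\ne0$. If $p\equiv17,19\pmod{24}$, then $\langle f_1,F\rangle\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: units.} In these cases all units of $K^+$ lie in $\Z[\sqrt p]$. Let $\epsilon=a+b\sqrt p>1$ generate the totally positive ones. Suppose $\gcd(nk,6)=1$ and write $\epsilon(n+k\sqrt p)=n_1+k_1\sqrt p$. Then
\[
n_1\equiv an\pmod p,\qquad n_1k_1=(a^2+pb^2)nk+ab(n^2+pk^2).
\]
If $p\equiv5,17\pmod{24}$, then $\epsilon=(u+v\sqrt p)^2$ with $u^2-pv^2=-1$. Here $u$ is even and $3\nmid uv$. From $a=2u^2+1=2pv^2-1$ and $b=2uv$ we get $n_1k_1\equiv nk\pmod4$ and $n_1k_1\equiv-nk\pmod3$.

If $p\equiv19\pmod{24}$, the prime above $2$ is principal because the class number is odd. As $\leg2p=-1$, it follows that $2\epsilon=(u+v\sqrt p)^2$ with $u^2-pv^2=-2$ and $u,v$ odd. So $a=pv^2-1$ is even and $b$ is odd, and $a^2-pb^2=1$ forces $3\mid b$. We get $n_1k_1\equiv-nk\pmod4$ and $n_1k_1\equiv nk\pmod3$.

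In both cases $a\equiv-1\pmod p$ and $\chi_{12}(n_1k_1)=-\chi_{12}(nk)$. Thus $\epsilon$ preserves $\Phi$, and \eqref{eq:F} may be read as a sum over ideals with a totally positive generator. Conjugate ideals contribute equally, since $\chi_{12}$ is even.

\emph{Step 2: special $p$.} By Dirichlet's theorem for ray classes there is a totally positive $\varpi\equiv(1+\sqrt p)/2\pmod{6p}$ of prime norm $q$. Since $2$ is inert, the only ideals of norm $4q$ are $(2\varpi)$ and its conjugate. As $\Phi_1(2\varpi)\ne0$, we have $F\ne0$.

\emph{Step 3: $p\equiv17,19\pmod{24}$.} In the first case let $\fc$ be $2$ times a prime ideal above $2$. In the second let $\fc$ be an ideal of norm $6$. In both, $\Nm\fc=w$ and $\fc\ne\fc'$. Let $m$ be prime to $6$ with $p+wm$ admissible. Reduction modulo $2$ and $3$ shows that an integer of $K^+$ of norm $wm$ lies in the support of $\Phi$ exactly when $\fc$ or $\fc'$ divides it. Every principal ideal of norm $wm$ has a totally positive generator. In the first case this is because there is a unit of norm $-1$, and in the second because $-wm$ is a nonresidue modulo $p$. Hence $a_F(m)$ is a sum of terms $\pm2$, one for each ideal $\fa$ of norm $m$ with $\fc\fa$ principal.

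The Hilbert class field of $K^+$ has odd degree over $K^+$ and is generalized dihedral over $\Q$. So it meets $\Q(\zeta_L)$ in $K^+$, and every ideal class contains a prime $\fq$ of prime norm $q\equiv1\pmod L$. If $\fc$ is principal, then $a_F(1)\ne0$. Otherwise choose such a $\fq$ with $\fc\fq$ principal. Then $\fc\fq'$ is not principal, as the class number is odd, so $a_F(q)\ne0$. In either case $F\ne0$.

By Proposition~\ref{P:dihedral} we can write $F=\sum_\psi z_\psi f^+_\psi$ with $z_\psi=z_{\bar\psi}$. The function $Z=\sum z_\psi\psi$ on $C^+$ is nonzero and invariant under inversion. For $q$ as above, $a_F(q)=2\gamma(q)\lambda^+(\fq)Z(\fq)$. So $Z$ is supported on the classes of $\fc^{\pm1}$, where it takes a single value. Its mean $z_1$ is therefore nonzero, and $\langle F,f_1\rangle=z_1\langle f_1,f_1\rangle\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:list} for $p\equiv17,19\pmod{24}$}\label{S:pf4}

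By Lemma~\ref{L:F}, $D_p=p+w\mu$ with $\mu\ge1$. In particular $\delta_p\ge\dim B$. Let $\mathcal M$ be the set of $m\in[1,\mu]$ with $p+wm$ admissible.

\emph{Every class $c\in C^-$ contains an ideal with norm in $\mathcal M$.} To see this, put $f=\sum_\psi\bar\psi(c)f^-_\psi$. Then $\langle f,F\rangle=\langle f_1,F\rangle\ne0$. By Lemma~\ref{L:gaps}(2), $a_f(m)\ne0$ for some $m\in\mathcal M$. By orthogonality of characters, $a_f(m)$ is a sum over the ideals of norm $m$ in $c$, which proves the claim.

Let $q=2$ if $p\equiv17$, and $q=3$ if $p\equiv19\pmod{24}$. Then $q$ is inert in $K^-$. On the span of the $f_\psi^-$, the coefficient at $q^2m$ is therefore a fixed multiple of the coefficient at $m$. This span has codimension $\dim B$ in $A$. So the rank of the map $f\mapsto(a_f(m))_{m\in\mathcal M}$ on $A$ is at most $\dim B+\#\{m\in\mathcal M:q^2\nmid m\}$. That rank is the number of gaps in $(p,D_p]$. By \eqref{eq:count},
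\begin{equation}\label{eq:lower}
\delta_p=\dim B+|\mathcal M|-\text{rank}\ \ge\ \#\{m\in\mathcal M:q^2\mid m\}\ \ge\ \Bigl\lfloor\frac{\log\mu}{\log q^2}\Bigr\rfloor .
\end{equation}
By Heilbronn's theorem $|C^-|\to\infty$. The claim then gives $\mu\to\infty$, so $\delta_p\to\infty$.

Suppose that $p$ is rigid. Then $B=0$, and $\mu<q^2$ by \eqref{eq:lower}. We use the solutions of the class number one and two problems \cite{Baker,Stark1,Stark2}.

If $p\equiv17\pmod{24}$, then $\mathcal M=\{1\}$. So $h(-3p)=2$, and $p\in\{17,41,89\}$.

If $p\equiv19\pmod{24}$, then $\mathcal M\subseteq\{1,5\}$. One possibility is $h(-p)=1$, which gives $p\in\{19,43,67,163\}$. The other is that $h(-p)=3$ and $5$ splits. The cube of a prime above $5$ is then principal, so $500=a^2+pb^2$ with $b\ne0$. Since $p\equiv\pm1\pmod5$, this leaves $p\in\{139,211,331,379,499\}$. All five have $h(-p)=3$. But $\Q(\sqrt{499})$ has class number $5$, so $B\ne0$ for $p=499$ and this prime is excluded.

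Conversely, let $p$ be one of the eleven remaining primes. For each of them $K^+$ has class number one (see the tables in \cite{Cohen}), and $r_p=0$ by Proposition~\ref{P:vanish}. So $B=0$. Every positive admissible $D<p$ is then a gap, and there are $(|C^-|+1)/2$ further gaps. One is $p+w$, the order of $\eta f_1$.

If $|C^-|=3$, take $\psi\ne1$ and a prime $\fq$ above $5$, which is not principal. The coefficients of $f_1-f^-_\psi$ at $1$ and $5$ are $0$ and $3\gamma(5)\lambda^-(\fq)\neq0$. So the other gap is $p+5w$. In all cases the gaps form an initial segment of the positive admissible integers, and $\delta_p=0$ by \eqref{eq:count}. \qed

\subsection{Proofs of Theorem \ref{T:other} and Corollary \ref{C:71}}\label{S:pf5}

We use Proposition~\ref{P:other} and \eqref{eq:count}. If $p$ is special, then $F\ne0$. Hence $D_p>p$ and $\delta_p\ge\dim B=\dim A\ge1$.

If $p$ is not special, then $F\in A^+=0$, so $D_p<p$. The solutions of pole order less than $p$ then form an affine space of dimension $\dim B=r_p$. If $r_p=0$, the gaps are exactly the positive admissible integers below $p$. This gives $\delta_p=0$ and the formula for $\nu^{(p)}$. If $r_p>0$, there is a homogeneous solution of pole order $p-w$. So $p-w$, which is the largest admissible integer below $p$, is a nongap. It exceeds $D_p$, and hence $\delta_p\le r_p-1$. This proves the theorem.

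The units $(1+\sqrt5)/2$, $(5+\sqrt{29})/2$ and $(7+\sqrt{53})/2$ show that no prime below $100$ is special. The prime $101$, with fundamental unit $10+\sqrt{101}$, is special. The corollary now follows from Theorems~\ref{T:list} and~\ref{T:other}, Proposition~\ref{P:vanish} and Table~\ref{tab:h}. \qed

\section{Results on the structure of the weight one spaces}\label{S:one}

\subsection{Hecke eigenforms and their twists}\label{S:twists}
Let $\sigma$ be the representation of $SL(2,\Z)$ by which the forms in $A$ transform. Up to scalars, $\sigma(S)$ and $\sigma(T)$ are the matrices of an odd Weil representation of $SL(2,\F_p)$. So $\sigma$ is the product of that representation with a character of $SL(2,\Z)$. The character has value $e((p-1)/24)$ at $T$. It therefore has order $N$, and it factors through $SL(2,\Z/N)$.

By a \emph{type} we mean the product of either of the two odd Weil representations of $SL(2,\F_p)$ with any character of order $N$. The types are irreducible and form one orbit under conjugation by $GL(2,\Z/L)$. In their direct sum, the eigenvalues of $T$ are the primitive $L$th roots of unity, each occurring once. The spaces $A$ and $B$ are the spaces of weight one cusp forms of types $\sigma$ and $\bar\sigma$.

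Let $\mathcal T\subset S_1(\Gamma(L))$ be spanned by the components of the cusp forms of all types. For $u\in(\Z/L)^\times$ let $\mathcal T[u]$ be the subspace supported on the powers $Q^{m/L}$ with $m\equiv u\pmod L$. Let $\phi\mapsto\phi[u]$ be the projection onto it. If $e(u/L)$ is an eigenvalue of $T$ in a type, then taking the corresponding component identifies the cusp forms of that type with $\mathcal T[u]$. By Schur's lemma this preserves orthogonality.

The Hecke operators $T_q$, for $q\nmid L$, commute with $SL(2,\Z/L)$ up to conjugation by $GL(2,\Z/L)$. So they preserve $\mathcal T$. Only $m$ prime to $L$ occur in $\mathcal T$. Hence $\mathcal T$ has an orthogonal basis of normalized eigenforms $\phi=\sum a_\phi(m)Q^{m/L}$ with distinct systems of eigenvalues. Twisting by a Dirichlet character $\xi$ modulo $L$ permutes this basis, and $\phi[u]$ is the average of $\bar\xi(u)\,\phi\otimes\xi$ over all $\xi$. Call $\xi$ a \emph{self-twist} of $\phi$ if $\phi\otimes\xi=\phi$. We conclude:
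\begin{equation}\label{eq:basis}
\parbox{0.85\textwidth}{$\mathcal T[u]$ has an orthogonal basis of forms $\phi[u]$, one for each twist class all of whose self-twists are trivial at $u$.}
\end{equation}

A matrix congruent to $\diag(a^{-1},a)$ modulo $L$ sends $\phi[u]$ to $\phi[ua^{-2}]$ times the value at $a$ of the nebentypus of $\phi$. It also permutes the components of a vector, up to scalars depending only on the type. So if one component of a vector is $\phi[u]$, the others are nonzero multiples of the $\phi[ua^{-2}]$. The multipliers depend on $\phi$ only through its nebentypus.

\subsection{Galois representations}
Deligne and Serre \cite{DS} attach to $\phi$ an odd irreducible two-dimensional complex Galois representation. Its restrictions to the decomposition groups are the local parameters of the automorphic representation $\pi$ of $\phi$. The nontrivial self-twists correspond to the quadratic fields from which it is induced.

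\begin{lemma}\label{L:Galois}
The twist classes of eigenforms in $\mathcal T$ correspond bijectively to the conjugacy classes of homomorphisms $\operatorname{Gal}(\overline\Q/\Q)\to PGL(2,\C)$ whose kernels cut out $p$-adapted fields.
\end{lemma}

\begin{proof}
Write $\sigma=\bigotimes_{v\mid L}\sigma_v$. A cuspidal automorphic representation $\pi$ of weight one comes from an eigenform in $\mathcal T$ exactly when its vectors of principal level $L$ contain $\sigma$. For the passage back to a classical form, note that the matrices $\diag(a,1)$ permute the relevant eigenspaces of $T$ freely, and so have a fixed vector in their sum.

Fix $v\mid L$. The matrix $T$ has no fixed vector in $\sigma_v$, whereas $T^{v^2}$ acts trivially. So $\diag(v^k,v^{-k})$ does not intertwine $\sigma_v$ for $k\ge1$. By the Cartan decomposition and the intertwining criterion (see \cite[\S11]{BH}), the compact induction of $\sigma_v$ to $SL(2,\Q_v)$ is irreducible. Two irreducible representations of $GL(2,\Q_v)$ containing $\sigma_v$ thus share a constituent on $SL(2,\Q_v)$, and so are twists of each other \cite[\S2]{LL}.

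It is therefore enough to compute the projective parameter of one model with vectors of level $L$ containing $\sigma_v$. Suppose $v$ is odd, or $v=2$ and $2\,\|\,N$. Then $\sigma_v$ occurs in the cuspidal representation of $GL(2,\F_v)$ attached to a character $\beta$ of $\F_{v^2}^\times$, where $\beta^{v-1}$ has order $2$ or $3$ respectively. The parameter of a corresponding supercuspidal representation of depth zero is induced from a tame character of the unramified quadratic extension, equal to $\beta$ on units \cite{BH}. Its projective image is $(\Z/2)^2$ or $S_3$, and $E_v$ is the only extension of $\Q_v$ with that group. If $v=2$ and $4\mid N$, we use the component at $2$ of $\eta^2$. The projective representation of this form cuts out $\Q(\zeta_{12})$ \cite{Hecke,Serre}.

Thus every eigenform in $\mathcal T$ gives a $p$-adapted field. Conversely, a projective representation as in the statement is odd and irreducible. It has a lift unramified outside $L$, by Tate's theorem \cite{Serre}. The lift is modular of weight one, by the Artin conjecture for odd two-dimensional representations \cite{KW}. After a twist by a Dirichlet character, its component at each $v\mid L$ is an unramified twist of the model. So it comes from $\mathcal T$.

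Finally, two eigenforms in $\mathcal T$ with the same projective representation differ by a Dirichlet character unramified outside $L$. Both have conductor dividing $L^2$ and irreducible parameters at each $v\mid L$. A twist of conductor $v^k\nmid L$ would raise the local conductor to $v^{2k}\nmid L^2$. So the character is defined modulo $L$.
\end{proof}

\subsection{Proofs of Propositions \ref{P:other} and \ref{P:dihedral}}
Here $p\not\equiv11\pmod{12}$, so $N\in\{1,2,3,4,6\}$. Let $\Omega$ be a $p$-adapted field whose group embeds in $PGL(2,\C)$. The group contains $(\Z/2)^2$, so it is not cyclic. It is not $A_4$ either: the cubic subfield would ramify somewhere, forcing a decomposition group $S_3$.

Up to conjugacy, $S_4$ has one embedding in $PGL(2,\C)$ and $A_5$ has two. These groups give $r_p$ twist classes without nontrivial self-twists. Each contributes one dimension to $A$ and one to $B$.

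In the remaining case the group is dihedral of order $2n$ with $n$ even. The maximal abelian subfield $E$ of $\Omega$ is biquadratic, and the local conditions force $E\subseteq\Q(\sqrt{\chi_{-4}(p)p},\zeta_N)$. So $N\in\{3,4,6\}$ and $E=\Q(\sqrt p,\zeta_N)$. Let $K\subset E$ be a quadratic field with $\Omega/K$ cyclic.

\emph{The case $N=6$, that is, $p\equiv5\pmod{24}$.} The decomposition group at $2$ is $S_3$. So $3\mid n$ and $2$ is inert in $K$, which makes $K$ either $\Q(\sqrt{-3})$ or $K^+$. The $3$-primary part of $\Omega/K$ is given by a ray class character of conductor $(2)$. This character is faithful on $(\mathcal O_K/2)^\times$, so all units of $K$ are $1$ modulo $2$. Thus $K=K^+$ and $p$ is special. The only nontrivial self-twist is $\leg\cdot p$. It is trivial on all $m$ occurring in $A$ or in $B$, so this twist class contributes to both.

\emph{The cases $N=3,4$.} There are two ramified primes. Their inertia groups have order $2$ and inject into $\operatorname{Gal}(E/\Q)$. Suppose $4\mid n$. The involution in $\operatorname{Gal}(\Omega/K)$ then fixes $E$, so $\Omega/K$ is unramified at all finite primes. Hence $K=\Q(\sqrt{-3p})$ if $N=3$, and $K=K^+$ if $N=4$. But $\leg{-N}p=-1$, so by genus theory the narrow class number of $K$ is $2$ modulo $4$. This is a contradiction.

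So $[\Omega:E]$ is odd, and $E$ has local degree $4$ at both ramified primes. This excludes $p\equiv7\pmod{24}$, for which $2$ splits in $\Q(\sqrt{-p})$.

For $p\equiv17,19\pmod{24}$ the field $E$ is itself $p$-adapted. Fix an eigenform $\phi_1\in\mathcal T$ belonging to it. For each quadratic $K\subset E$, it is the theta series of a ray class character $\lambda_K$, and the quotient of $\lambda_K$ by its conjugate is the character of $E/K$. The field $\Omega$ is the compositum of $E$ with an unramified cyclic extension of $K$ of odd degree. So its projective representation is that of the theta series $\phi_\psi$ of $\lambda_K\psi$, for a class group character $\psi$ of odd order.

Conversely, such a $\psi$ is trivial on the primes above $L$, since none of them is split. So $\phi_\psi$ has the same components at $L$ as $\phi_1$, and lies in $\mathcal T$. It also has the same nebentypus. If $\psi\ne1$, then $K=K^\pm$, the only nontrivial self-twist is the character of $K$, and the twist class determines $\psi$ up to inversion.

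We now apply \eqref{eq:basis}. For $p\equiv17,19\pmod{24}$ we have $A\cong\mathcal T[1]$ and $B\cong\mathcal T[-1]$. All twist classes contribute to $A$, and exactly those not induced from an imaginary field contribute to $B$. This gives the dimension formulas. Take $\lambda^\pm=\lambda_{K^\pm}$, and let $f^\pm_\psi$ be the vector with component $\phi_\psi[1]$. The last paragraph of \S\ref{S:twists} gives its coefficients. Property (3) holds because the primes $q$ in question split completely in $E$.

For $p\equiv1,5,7,13\pmod{24}$, the classification gives $\dim A=\dim B$, with value $r_p$ if $p$ is not special. Here $p-w$ is admissible, so $B\cong\mathcal T[1]$, and each $\phi[1]$ begins with $Q^{1/L}$.

It remains to identify $A^+$. Let $\sum z_\phi\phi$ be a component of a form in $A^+$, and let $q\nmid6p$ be inert in $K^+$. Then $\sum z_\phi a_\phi(q)a_\phi(m)=0$ for all $m$ prime to $q$. By strong multiplicity one, $z_\phi a_\phi(q)=0$ for each $\phi$. So every $\phi$ that occurs is induced from $K^+$. The converse is clear. Hence $A^+$ is as stated in both propositions. \qed

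\subsection{Proof of Proposition \ref{P:vanish}}
Suppose $r_p>0$, and let $\phi\in\mathcal T$ be an eigenform without nontrivial self-twists. By \S\ref{S:twists} there is a nonzero vector $f$ of any given type whose components are combinations of twists of $\phi$.

\emph{This vector has a nonzero term $Q^{(p-n)/24p}$ with $0<n<p$.} Otherwise $f/\eta$ would be holomorphic of weight $1/2$. By \cite{SS}, the components of $f$ would then be combinations of theta series of positive definite binary forms. These lie in the span of Eisenstein series and forms with complex multiplication, a contradiction.

First choose the type for which $n\equiv1\pmod{24}$ and $\leg np=-1$. For $p<100$ the only candidate is $n=73$, since $1,25,49$ are squares. But $73$ is a residue modulo $79$, $89$ and $97$. This settles the primes below $100$.

The other five primes are $19$ modulo $24$. For them choose the type with $n\equiv13\pmod{24}$ and $\leg np=1$, and let $\mathcal N$ be the set of such $n$ in $(0,p)$. We index $f$ so that $f_x$ contains the terms with $n\equiv x^2\pmod p$. Then $f(-1/\tau)$ is a constant times $\tau Mf(\tau)$. Write $f_x(n)$ for the coefficient of $Q^{(p-n)/24p}$ in $f_x$. We reach a contradiction by showing that these vanish for all $n\in\mathcal N$.

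Give $\Z^3$ the inner product with $|(a,b,c)|^2=2a^2+2b^2+3c^2$, and put
\[
\omega(a,b,c)=\bigl((-1)^a-(-1)^b\bigr)\chi_{-3}(ab)\chi_{-4}(c).
\]
This function is odd, and $\omega(u)\ne0$ exactly when $|u|^2\equiv13\pmod{24}$. It is an eigenfunction of the finite Fourier transform on $(\Z/6)^2\times\Z/4$ with kernel $e(k\,u\cdot u'/12)$, for any $k$ prime to $6$. This is checked on each of its factors.

Let $|v|^2=n\in\mathcal N$. Since $\leg{-12n}p=1$, the plane $v^\perp\subset\F_p^3$ has two isotropic lines. Each spans with $v$ a plane $P$, and these two planes meet in $\F_pv$. On $P$ we have $u\cdot u'=x(u)x(u')$ for a linear form $x(\cdot)$. Put
\[
g_x=\sum_{\substack{u\in\Z^3,\ u\bmod p\,\in P\\ x(u)=x}}\omega(u)Q^{|u|^2/24p}.
\]
The Fourier transform of the indicator of $\{u\in P:x(u)=x\}$ is supported on $P$, where it equals $p\,e(-\overline{12}\,x\,x(u')/p)$. By Poisson summation, $g(-1/\tau)$ is a constant times $\tau^{3/2}Mg(\tau)$.

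Thus $\eta^{-1}\sum_xf_xg_x$ is a modular form of weight $2$ with a character of $SL(2,\Z)$. It is a power series in $Q$. So if it is nonzero, the character is trivial on $T$ and hence trivial. Since $M_2(SL(2,\Z))=0$, it vanishes. Its constant term gives
\begin{equation}\label{eq:relation}
\sum_{u\bmod p\,\in P,\ |u|^2<p}\omega(u)\,f_{x(u)}(|u|^2)=0 .
\end{equation}

Let $u$ occur in \eqref{eq:relation} with $\omega(u)\ne0$, and put $n'=|u|^2$. Then $n'\in\mathcal N$, the integer $u\cdot v$ is odd, $(u\cdot v)^2\equiv nn'\pmod p$, and $|u\cdot v|\le\sqrt{nn'}<p$. So $|u\cdot v|$ is the unique odd square root $\beta(n,n')$ of $nn'$ modulo $p$ in $(0,p)$. If $n'=n$, then $\beta=n$ and $u=\pm v$.

Call $u\in\Z^3$ a \emph{neighbor} of $v$ if $|u|^2=n'\in\mathcal N$ with $n'>n$ and $u\cdot v=\beta(n,n')$. For every $n\in\mathcal N$, Table~\ref{tab:v} gives a vector $v$ with $|v|^2=n$ and at most one neighbor. That neighbor is not proportional to $v$ modulo $p$, so one of the two planes $P$ avoids it. Assume inductively that the coefficients vanish for all smaller elements of $\mathcal N$. For this plane, \eqref{eq:relation} reduces to $2\omega(v)f_{x(v)}(n)=0$. Hence the coefficients vanish for all $n\in\mathcal N$, which is the required contradiction. \qed

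\appendix
\section{Tables}

The class numbers in Table~\ref{tab:h} are obtained by counting reduced forms, and $\delta_p$ is then given by \eqref{eq:delta}.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccccc|cccc}
$p$&11&59&83&107&131&179&227&251&347&419&443&467&491&23&47&71&167\\\hline
$h(-8p)$&2&6&10&6&6&6&14&14&10&14&18&26&10&4&8&4&12\\
$h(-p)$&1&3&3&3&5&5&5&7&5&9&5&7&9&&&&\\
$\delta_p$&0&0&0&1&1&2&2&2&5&5&6&5&7&0&0&1&2
\end{tabular}
\medskip
\caption{The primes $p\equiv11\pmod{24}$ below $563$ and $p\equiv23\pmod{24}$ below $191$.}\label{tab:h}
\end{table}

In Table~\ref{tab:v} the second column lists all of $\mathcal N$. The fourth lists every $n'>n$ in $\mathcal N$ with $\beta(n,n')^2\le nn'$. To find the neighbors $(a,b,c)$ of $v=(v_1,v_2,v_3)$, run through the odd $c$ with $3c^2<n'$. Each $c$ determines $a^2+b^2$ and $v_1a+v_2b$, and hence
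\[
(v_2a-v_1b)^2=(v_1^2+v_2^2)(a^2+b^2)-(v_1a+v_2b)^2 .
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c}
$p$&$n$&$v$&$(n',\beta)$&neighbors\\\hline
139&13&$(2,1,1)$&none&none\\
&37&$(2,1,3)$&none&none\\\hline
163&61&$(4,1,3)$&$(133,17)$&$(-1,8,1)$\\
&85&$(2,1,5)$&$(133,59)$&$(-5,2,5)$\\
&133&$(2,5,5)$&none&none\\\hline
211&13&$(2,1,1)$&none&none\\
&37&$(2,1,3)$&none&none\\
&109&$(4,1,5)$&none&none\\\hline
331&85&$(2,1,5)$&$(109,63)$&$(-1,-4,5)$\\
&109&$(4,1,5)$&$(157,35)$&none\\
&157&$(2,1,7)$&$(253,1)$&none\\
&253&$(2,1,9)$&none&none\\\hline
379&37&$(2,1,3)$&$(205,39)$&$(-5,-2,7)$\\
&61&$(4,1,3)$&$(301,13)$&none\\
&205&$(2,5,7)$&$(277,47)$&none\\
&277&$(4,1,9)$&$(301,103)$&$(7,10,1)$\\
&301&$(2,5,9)$&none&none
\end{tabular}
\medskip
\caption{The vectors used in the proof of Proposition~\ref{P:vanish}.}\label{tab:v}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{ACDGO} G. Adams, O. Costin, G. V. Dunne, S. Gukov and O. \"Oner, \emph{Orientation reversal and the Chern--Simons natural boundary}, arXiv:2505.14441.
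\bibitem{ceff} G. Adams, O. Costin, G. V. Dunne, S. Gukov and O. \"Oner, \emph{$c_{\rm eff}$ from resurgence at the Stokes line}, arXiv:2508.10112.
\bibitem{Baker} A. Baker, \emph{Imaginary quadratic fields with class number 2}, Ann. of Math. 94 (1971), 139--152.
\bibitem{Bor98} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.
\bibitem{Bor99} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999), 219--233.
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.
\bibitem{BS} J. H. Bruinier and M. Schwagenscheidt, \emph{Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products}, J. Algebra 478 (2017), 38--57.
\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{The Local Langlands Conjecture for $GL(2)$}, Springer, 2006.
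\bibitem{CD} M. C. N. Cheng and J. F. R. Duncan, \emph{Optimal mock Jacobi theta functions}, Adv. Math. 372 (2020); arXiv:1605.04480.
\bibitem{Cohen} H. Cohen, \emph{A Course in Computational Algebraic Number Theory}, Springer, 1993.
\bibitem{CDS0} O. Costin, G. V. Dunne and A. Saraeb, \emph{On uniqueness of mock theta functions}, arXiv:2604.20034.
\bibitem{CDS} O. Costin, G. V. Dunne and A. Saraeb, \emph{Resurgent rigidity of mock theta functions: uniqueness and natural boundary crossing}, arXiv:2609.40276.
\bibitem{DMZ} A. Dabholkar, S. Murthy and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 507--530.
\bibitem{ES} W. Eholzer and N.-P. Skoruppa, \emph{Modular invariance and uniqueness of conformal characters}, Comm. Math. Phys. 174 (1995), 117--136.
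\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.
\bibitem{Hecke} E. Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. 97 (1927), 210--242.
\bibitem{Jag} M. Jagadale, \emph{Mock modularity, resurgence, and dual false theta functions}, arXiv:2610.00516.
\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009), 485--504.
\bibitem{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. 31 (1979), 726--785.
\bibitem{LS} Y. Li and M. Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, Adv. Math. 399 (2022); arXiv:2101.05583.
\bibitem{Serre} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 193--268.
\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Springer, 1977, 27--67.
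\bibitem{Stark1} H. M. Stark, \emph{A complete determination of the complex quadratic fields of class-number one}, Michigan Math. J. 14 (1967), 1--27.
\bibitem{Stark2} H. M. Stark, \emph{On complex quadratic fields with class-number two}, Math. Comp. 29 (1975), 289--302.
\bibitem{Zag} D. Zagier, \emph{Ramanujan's mock theta functions and their applications}, Ast\'erisque 326 (2009), 143--164.
\bibitem{Zwe} S. Zwegers, \emph{Mock Theta Functions}, thesis, Utrecht University, 2002.
\end{thebibliography}
\end{document}
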